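\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}

\begin{document}

\title[]{A short proof that differences of harmonic numbers come close to 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lim and Steinerberger answered a question of Erd\H{o}s and Graham by showing that $1/n+\dots+1/m$ is infinitely often within $n^{-2}(\log n)^{-5/4+\varepsilon}$ of $1$. We give a short proof, which also keeps the sum above $1$. It uses neither continued fractions nor the Erd\H{o}s--Tur\'an inequality. The only results quoted are Dirichlet's approximation theorem and the divisor bound.
\end{abstract}

\maketitle

\section{Harmonic Sums Close to 1}
\subsection{Introduction.} Add up $1/n, 1/(n+1), \dots$ until the total first reaches $1$, and let $\varepsilon_n \geq 0$ be the overshoot. Erd\H{o}s and Graham \cite[p.~41]{erd} conjectured that
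$$ \liminf_{n \rightarrow \infty} n^2 \varepsilon_n = 0,$$
and suggested that the exponent $2$ cannot be increased. This is Problem $\#314$ in Bloom's collection \cite{bloom}. Lim and Steinerberger \cite{ls} proved the conjecture, first by an elementary construction and then in a sharper quantitative form. The purpose of this note is to obtain both of their theorems with less work.

\subsection{An elementary bound.}
The conjecture already follows from the next statement, which contains \cite[Theorem 1]{ls}.

\begin{theorem}[Elementary version]\label{thm:1}
There is a constant $C$ such that infinitely many pairs $(m,n) \in \mathbb{N}^2$ satisfy
$$ 1 < \sum_{\ell=n}^{m} \frac{1}{\ell} \leq 1 + \frac{C \log\log n}{n^2 \log n}.$$
\end{theorem}

As in \cite{ls}, a pair is built from the $k$-th term of a sequence of rational approximations to $e$ and an odd multiplier $d$. The elementary argument there fixes $k$ and rounds $d$. We fix $d$ and round $k$, which is easier and squares the saving over $n^{-2}$.

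\subsection{A refined bound.}
The main result comes from those $d$ for which the rounding error is unusually small.

\begin{theorem}[Refined version]\label{thm:2}
Let $\varepsilon > 0$. Then infinitely many pairs $(m,n) \in \mathbb{N}^2$ satisfy
$$ 1 < \sum_{\ell=n}^{m} \frac{1}{\ell} \leq 1 + \frac{1}{n^2 (\log n)^{5/4 - \varepsilon}}.$$
\end{theorem}

This is \cite[Theorem 2]{ls} together with the sign of the error, a strengthening mentioned there without proof. The proof below is simpler in three places.
\begin{enumerate}
\item One telescoping sum replaces the successive asymptotic expansions.
\item One recurrence gives the parity, the sign and the precise error of the approximations to $e$. The continued fraction of $e$, the parity analysis with period $6$ and the estimates for complete quotients are not needed.
\item The Erd\H{o}s--Tur\'an inequality and the counting lemma \cite[Lemma 6]{ls}, which is the longest step of that paper, are dropped. We work at a scale where all frequencies lie below the denominator of a Dirichlet approximation, so the exponential sum estimate needs no truncation and no splitting into blocks. Comparing the Fej\'er kernel with its square then produces a solution.
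\end{enumerate}

\subsection{Related results.} The overall strategy is that of Lim and Steinerberger. The fractions $p_k/q_k$ below, their rescaling by an odd integer, and the reduction to a quadratic approximation problem for $3/\sinh(1)$ all come from \cite{ls}. We know of no other proof of their refined theorem.

The tools are classical. Expanding harmonic numbers about half-integers is familiar from DeTemple \cite{det}. The integrals in Lemma~\ref{lem:e} go back to Hermite \cite{her}; see Cohn \cite{cohn}. Lemma~\ref{lem:weyl} combines Weyl differencing \cite{weyl} with the divisor bound. This is the method behind Heilbronn's theorem \cite{heil} (see \cite[Chapter 3]{baker}), and it also underlies the counting lemma of \cite{ls}. Lemma~\ref{lem:gap} is, up to constants, a known principle (see \cite[Chapter 2]{baker} or \cite[Chapter 1]{mont}), of which we give a direct proof.

\section{Proofs}
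\subsection{Outline.} Both theorems rest on the same construction.
\begin{enumerate}
\item \textit{Asymptotics.} The sum equals $\log \frac{2m+1}{2n-1}$ up to an explicit negative correction of order $n^{-2}$.
\item \textit{Rational Approximation.} There are fractions $p_k/q_k$ slightly above $e$ with odd numerator and denominator.
\item \textit{Rescaling.} For $2m+1 = dp_k$ and $2n-1 = dq_k$, these two errors nearly cancel when $2k+1$ is close to $\alpha d^2$, where
$$ \alpha = \frac{3}{\sinh(1)} = \frac{6}{e - e^{-1}}.$$
\end{enumerate}
We write $A \ll B$ for $A = \mathcal{O}(B)$, and $A \asymp B$ for $A \ll B \ll A$. All implied constants in this section are absolute.

\subsection{Part 1. Asymptotics.} Let $G(x) = \log x + 1/(6x^2)$. For $\ell \geq 1$,
$$ G(2\ell+1) - G(2\ell-1) = \log \frac{2\ell+1}{2\ell-1} - \frac{4\ell}{3(4\ell^2-1)^2} = \frac{1}{\ell} + \mathcal{O}(\ell^{-5}),$$
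since the logarithm equals $1/\ell + 1/(12\ell^3) + \mathcal{O}(\ell^{-5})$. Summing gives, for $m \geq n \geq 1$,
\begin{equation}\label{eq:tel}
\sum_{\ell=n}^{m} \frac{1}{\ell} = \log \frac{2m+1}{2n-1} + \frac{1}{6(2m+1)^2} - \frac{1}{6(2n-1)^2} + \mathcal{O}(n^{-4}).
\end{equation}

\subsection{Part 2. Rational Approximation.} Let $(p_k)$ and $(q_k)$ be the solutions of
\begin{equation}\label{eq:rec}
u_{k+1} = (4k+2)u_k + u_{k-1} \qquad (k \geq 1)
\end{equation}
with $p_0 = q_0 = q_1 = 1$ and $p_1 = 3$. All their terms are odd. Also $k q_{k-1} \leq q_k \leq 4k q_{k-1}$ for $k \geq 1$, so that $k! \leq q_k \leq 4^k k!$.

\begin{lemma}\label{lem:e}
For odd $k$ we have
$$ \frac{p_k}{q_k} = e + \frac{r_k}{q_k^2}, \qquad \mbox{where} \qquad 0 < r_k = \frac{1}{2k+1} + \mathcal{O}(k^{-3}).$$
\end{lemma}
\begin{proof}
Put $g_k(x) = x^k(1-x)^k/k!$ and $I_k = \int_0^1 g_k(x) e^x \, dx > 0$, so that $I_0 = e-1$ and $I_1 = 3-e$. Let $k \geq 1$. From $g_{k+1}' = (1-2x)g_k$ and $(1-2x)^2 = 1 - 4x(1-x)$ we get
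$$ g_{k+1}'' = g_{k-1} - (4k+2) g_k.$$
Since $g_{k+1}$ and $g_{k+1}'$ vanish at $0$ and $1$, two integrations by parts give $I_{k+1} = I_{k-1} - (4k+2)I_k$. Thus $(-1)^k I_k$ solves \eqref{eq:rec}, and induction yields
$$ q_k e - p_k = (-1)^k I_k \qquad \mbox{and} \qquad q_{k+1} I_k + q_k I_{k+1} = 2 \qquad (k \geq 0).$$
For odd $k$, the first identity says that $r_k = q_k I_k > 0$. Dividing the second by $q_k I_k$ gives
$$ \frac{2}{r_k} = 4k + 2 + \frac{q_{k-1}}{q_k} + \frac{I_{k+1}}{I_k} = 4k+2 + \mathcal{O}(1/k),$$
because $q_{k-1} \leq q_k/k$ and $g_{k+1} \leq g_k/k$ on $[0,1]$.
\end{proof}

\subsection{Part 3. Rescaling.} Given odd positive integers $d$ and $k$, define
$$ m = \frac{d p_k - 1}{2}, \qquad n = \frac{d q_k + 1}{2}, \qquad \rho = \alpha d^2 - (2k+1).$$
As $p_k > q_k$ are odd, $m$ and $n$ are integers with $m \geq n \geq 1$.

\begin{lemma}\label{lem:scale}
If $k$ is sufficiently large and $k^{-1/2} \leq \rho \leq 5$, then
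$$ 0 < \sum_{\ell=n}^{m} \frac{1}{\ell} - 1 \leq \frac{\rho}{k n^2} \qquad \mbox{and} \qquad \log n \asymp k \log k.$$
\end{lemma}
\begin{proof}
The hypothesis gives $d^2 \asymp k$, so the second claim follows from $k! \leq q_k \leq 4^k k!$. By Lemma~\ref{lem:e},
$$ \log \frac{p_k}{q_k} = 1 + \frac{r_k}{e q_k^2} + \mathcal{O}(q_k^{-4}) \qquad \mbox{and} \qquad \frac{1}{p_k^2} = \frac{1}{e^2 q_k^2} + \mathcal{O}(q_k^{-4}).$$
Insert these in \eqref{eq:tel} and multiply by $e(2n-1)^2 = e d^2 q_k^2$ to obtain
$$ e (2n-1)^2 \left( \sum_{\ell=n}^{m} \frac{1}{\ell} - 1 \right) = d^2 r_k - \frac{1}{\alpha} + \mathcal{O}\left(\frac{d^2}{q_k^{2}}\right) = \frac{\rho}{\alpha(2k+1)} + \mathcal{O}(k^{-2}).$$
Since $\rho \geq k^{-1/2}$ and $\alpha > 1$, the right side lies in $(0, \rho/k)$ for large $k$. Finally, $e(2n-1)^2 \geq n^2$.
\end{proof}

\subsection{Proof of Theorem 1}
\begin{proof}
Let $d$ be any large odd integer. As $k$ runs through the odd positive integers, $2k+1$ runs through $3, 7, 11, \dots$, so one of them gives $1 \leq \rho < 5$. As $d \rightarrow \infty$, both $k$ and $n$ tend to infinity. By Lemma~\ref{lem:scale}, the sum lies in $(1, 1 + 5/(kn^2)]$ and $k \asymp \log n/\log\log n$.
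\end{proof}

\section{Proof of Theorem 2}
It remains to make $\rho$ almost as small as $k^{-1/4}$. If $d = 2j+1$ and $k = 2s+1$, then
\begin{equation}\label{eq:f}
\rho = 4(f(j) - s), \qquad \mbox{where} \qquad f(j) = \alpha j^2 + \alpha j + \frac{\alpha - 3}{4}.
\end{equation}
So we need $f(j)$ to lie just above an integer, with no congruence condition on $j$ or $s$. Let $\norm{x}$ denote the distance from $x$ to $\mathbb{Z}$. For any finite set $J$ of consecutive integers and any real $x \notin \mathbb{Z}$, summing the geometric series gives
\begin{equation}\label{eq:geo}
\Big| \sum_{j \in J} e^{2\pi i j x} \Big| \leq \frac{1}{|\sin \pi x|} \leq \frac{1}{2 \norm{x}}.
\end{equation}

\subsection{Exponential Sums.} We quote two facts from \cite[Theorems 185 and 315]{hw}. For irrational $\theta$, there are reduced fractions $a/b$ with $b$ arbitrarily large and $|\theta - a/b| < b^{-2}$. The number of divisors of $z$ satisfies $\tau(z) = z^{o(1)}$ as $z \rightarrow \infty$.

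Note that $\alpha$ is irrational. Indeed, for odd $w \geq 3$, the power series of $\sinh$ shows that $w! \sinh(1)$ is an integer plus a tail lying in $(0,1)$. If $\sinh(1)$ were rational, this would fail for large $w$.

\begin{lemma}\label{lem:weyl}
Fix $0 < \sigma < 1/2$. There are arbitrarily large integers $N$ such that, with $L = \lceil N^{\sigma} \rceil$,
$$ \sum_{h=1}^{2L} |S_h| \leq \frac{N}{6}, \qquad \mbox{where} \qquad S_h = \sum_{N < j \leq 2N} e^{2\pi i h f(j)}.$$
\end{lemma}
\begin{proof}
Take a reduced fraction $a/b$ with $b$ large and $|2\alpha - a/b| < b^{-2}$. For $1 \leq z \leq b/2$, the residues $az \bmod b$ are distinct and nonzero, and
$$ \norm{2\alpha z} \geq \norm{az/b} - \frac{1}{2b} \geq \frac{1}{2} \norm{az/b}.$$
Therefore
\begin{equation}\label{eq:recip}
\sum_{1 \leq z \leq b/2} \frac{1}{\norm{2\alpha z}} \leq \sum_{w=1}^{b-1} \frac{2}{\norm{w/b}} \ll b \log b.
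\end{equation}
Set $N = \lfloor b^{2/3} \rfloor$. Since $\sigma < 1/2$, we have $2LN \leq b/2$ for large $b$. The difference $f(j+v) - f(j)$ is linear in $j$ with slope $2\alpha v$, so \eqref{eq:geo} gives
$$ |S_h|^2 = N + 2 \operatorname{Re} \sum_{v=1}^{N-1} \ \sum_{N < j \leq 2N - v} e^{2\pi i h (f(j+v) - f(j))} \leq N + \sum_{v=1}^{N-1} \frac{1}{\norm{2\alpha h v}}.$$
Now sum over $1 \leq h \leq 2L$. Each product $z = hv$ is at most $b/2$ and occurs at most $\tau(z) \leq b^{o(1)}$ times. By \eqref{eq:recip}, as $b \rightarrow \infty$,
$$ \sum_{h=1}^{2L} |S_h|^2 \leq b^{1+o(1)} = N^{3/2 + o(1)}.$$
By Cauchy--Schwarz, $\sum_{h=1}^{2L} |S_h| \leq N^{\sigma/2 + 3/4 + o(1)} = o(N)$.
\end{proof}

\subsection{Finding a Solution.} A bound of this kind rules out long gaps modulo $1$.

\begin{lemma}\label{lem:gap}
Let $L, N$ be positive integers and let $x_1, \dots, x_N$ be real numbers with
$$ \sum_{h=1}^{2L} \Big| \sum_{j=1}^{N} e^{2\pi i h x_j} \Big| \leq \frac{N}{6}.$$
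Then for every real $t$ there is a $j$ with $\norm{x_j - t} \leq 1/L$.
\end{lemma}
\begin{proof}
Translating the points does not affect the hypothesis, so let $t = 0$. A nonnegative trigonometric polynomial $K(x) = \sum_{|h| \leq 2L} c_h e^{2\pi i h x}$ has $|c_h| \leq \int_0^1 K = c_0$, and hence
$$ \frac{2}{3} c_0 \leq \frac{1}{N} \sum_{j=1}^{N} K(x_j) \leq \frac{4}{3} c_0.$$
Apply this to $F$ and $F^2$, where
$$ F(x) = \Big| \sum_{u=1}^{L} e^{2\pi i u x} \Big|^2 = \sum_{|h| < L} (L - |h|) e^{2\pi i h x}.$$
Their constant terms are $L$ and $\sum_{|h| < L} (L - |h|)^2 = (2L^3 + L)/3$, respectively. Thus
$$ \max_j F(x_j) \geq \frac{\sum_j F(x_j)^2}{\sum_j F(x_j)} \geq \frac{L^2}{3}.$$
By \eqref{eq:geo}, however, $F(x) < L^2/4$ whenever $\norm{x} > 1/L$.
\end{proof}

\subsection{Proof of Theorem 2}
\begin{proof}
Fix $\sigma \in (0, 1/2)$ with $1 + \sigma/2 > 5/4 - \varepsilon$, and take $N$ and $L$ from Lemma~\ref{lem:weyl} with $N$ large. Apply Lemma~\ref{lem:gap} to $f(N+1), \dots, f(2N)$ with $t = 2/L$. This gives integers $j \in (N, 2N]$ and $s$ with
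$$ \frac{1}{L} \leq f(j) - s \leq \frac{3}{L}.$$
Put $d = 2j+1$ and $k = 2s+1$. Then $k \asymp N^2$, and \eqref{eq:f} shows that $\rho \asymp 1/L \asymp k^{-\sigma/2}$. In particular, $k^{-1/2} \leq \rho \leq 5$ once $N$ is large. Lemma~\ref{lem:scale} now provides pairs $(m,n)$, with $n \rightarrow \infty$ as $N \rightarrow \infty$, such that
$$ 0 < n^2 \left( \sum_{\ell=n}^{m} \frac{1}{\ell} - 1 \right) \leq \frac{\rho}{k} \ll \left( \frac{\log\log n}{\log n} \right)^{1 + \sigma/2}.$$
By the choice of $\sigma$, the right side is $o\big((\log n)^{-5/4+\varepsilon}\big)$.
\end{proof}

\end{document}
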